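\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:stable}}
\newtheorem*{thmB}{Theorem \ref{thm:surfaces}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The trace formula for the rational volume]{Wild logarithmic
transforms and the trace formula for the rational volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise conjectured that the rational volume of a cohomologically tame
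variety with a tame point, over a strictly henselian discretely valued
field, equals the trace of tame monodromy on its $\ell$-adic cohomology.
This is known for curves, for abelian varieties, and for varieties with
logarithmic good reduction. We show that it is false in every positive
residue characteristic $p$, already for surfaces with a rational point
and trivial Galois action on their cohomology, and that the error is not
bounded in terms of the Betti numbers.

We also construct varieties with a rational point and trivial Galois
action for which the formula fails over every finite tame extension, even
modulo any given prime other than $p$. In contrast, for varieties with a
projective normal crossings model it holds modulo $p$ over all
sufficiently large tame extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$ and
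algebraically closed residue field $k$ of characteristic $p>0$. Every
smooth proper $K$-variety $X$ has a weak N\'eron model, that is, a smooth
separated $R$-model $\mathcal{X}$ of finite type such that
$\mathcal{X}(R)=X(K)$. By a theorem of Loeser and Sebag \cite{LS} (see
also \cite{NS2}), the Euler characteristic
\[
s(X):=\chi(\mathcal{X}_{k})
\]
depends only on $X$. It is called the \emph{rational volume} of $X$. It
vanishes if $X(K)$ is empty, and it is a substitute for the number of
rational points of a variety over a finite field.

This analogy suggests that $s(X)$ should satisfy a Lefschetz formula. Let
$K^{t}$ be the tame closure of $K$ in a separable closure $K^{s}$, let
$P=\Gal(K^{s}/K^{t})$, and let $\varphi$ be a topological generator of
$\Gal(K^{t}/K)$. Fix a prime $\ell\neq p$, write $H^{i}(X)$ for
$H^{i}(X\times_{K}K^{s},\QQ_{\ell})$, and set
\[
\tau(X):=\sum_{i\geq0}(-1)^{i}\Tr(\varphi\mid H^{i}(X)^{P}).
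\]
The \emph{trace formula} for $X$ is the equality
\begin{equation}\label{eq:trace}
s(X)=\tau(X).
\end{equation}
Extending work of Denef and Loeser \cite{DeLo} on Milnor fibres, Nicaise
and Sebag \cite{NS} proved it when $X$ has a strict normal crossings
model with multiplicities prime to $p$. In residue characteristic zero it
always holds (see \cite{N1}, and \cite{HL} for a different proof).

In our situation some hypotheses are needed. One calls $X$
\emph{cohomologically tame} if $P$ acts trivially on every $H^{i}(X)$.
Nicaise observed in \cite{N1}, Proposition~7.7, that \eqref{eq:trace} can
fail for a cohomologically tame curve of genus one. Such a curve has no
point over $K^{t}$, and he asked whether the formula holds once this is
excluded, stating that he expected it to (\cite{N2}, Introduction and
4.1.4). Following Smeets \cite{Sm}, we refer to this as Nicaise's
conjecture:
\begin{quote}
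If $X$ is smooth, proper, geometrically connected and cohomologically
tame, and $X(K^{t})\neq\emptyset$, then $s(X)=\tau(X)$.
\end{quote}
The conjecture was proved for curves by Nicaise \cite{N1}, for abelian
varieties by Halle and Nicaise \cite{HN}, and for all varieties with
logarithmic good reduction by Smeets \cite{Sm}.

In this paper we disprove the conjecture over every $K$, in the smallest
possible dimension. We also show that it cannot be repaired by requiring
the whole Galois group to act trivially on the cohomology, nor by
allowing a tame extension of the base field.

We now describe the contents in more detail. For $d$ prime to $p$, let
$K(d)$ be the extension of $K$ of degree $d$, and write
$X(d)=X\times_{K}K(d)$. After some preliminaries in
Section~\ref{sec:facts}, we construct in Section~\ref{sec:families}
families of torsors under an abelian variety $A$, parametrised by the
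projective line, which join $A$ to a torsor without tame points. A tamely
ramified base change on the line makes these two fibres into the fixed
locus of an automorphism of prime order $q\neq p$. By results of Esnault
and Nicaise \cite{EN}, this determines the rational volume of the family
modulo $q$, over all the fields $K(d)$ at once.

In Section~\ref{sec:transforms} we take an isotrivial fibration which has
$A$ as a fibre, and over finitely many small discs of the base we replace
it by a piece of the above family. We call the result a \emph{wild
logarithmic transform}. The operation preserves the $\ell$-adic
cohomology but changes the rational volume. What makes it useful is that
the cohomology of the total space can be unramified even when that of $A$
is wildly ramified. It is a relative of Kodaira's logarithmic
transformation, of which Mitsui \cite{Mi} has given a rigid analytic
version for elliptic surfaces. We carry it out by patching Galois covers,
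a method due to Harbater \cite{Ha} (see \cite{Liu} for its rigid analytic
form). Quotients of products are a familiar source of wild multiple
fibres; see \cite{KU}.

Section~\ref{sec:examples} applies the construction to two fibrations.
The first has a wildly ramified fibre, and leads to the following result.

\begin{thmA}
Suppose that $K$ has characteristic $p$, or contains a primitive $p$th
root of unity. Let $q\neq p$ be a prime. Then there exists a smooth,
projective, geometrically connected $K$-variety $X$ of dimension $p$,
with $X(K)\neq\emptyset$, such that:
\begin{enumerate}
\item $\Gal(K^{s}/K)$ acts trivially on $H^{*}(X)$, and on
$H^{*}(X\times_{K}K^{s},\ZZ/m)$ for every $m$ prime to $p$;
\item for every $d$ prime to $p$, we have $\tau(X(d))=0$ and
$s(X(d))\not\equiv0\pmod q$.
\end{enumerate}
\end{thmA}

\noindent In characteristic zero we deduce that the formula can fail over
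all tame extensions even for a rational variety
(Corollary~\ref{cor:rational}). The second fibration is a Kummer surface.
Together with the case $p=2$ of the first, it gives

\begin{thmB}
Over any $K$ there exist smooth, projective, geometrically connected
surfaces $X_{0},X_{1},X_{2},\dots$ with $K$-rational points, all with the
same Betti numbers and with trivial Galois action on $H^{*}(X_{r})$, such
that
\[
s(X_{r})=\tau(X_{r})-cr
\]
for an integer $c>0$ independent of $r$. If $p$ is odd, we can take
$\tau(X_{r})=24$ and $c=4$.
\end{thmB}

\noindent In the positive direction, Proposition~\ref{prop:modp} shows
that a cohomologically tame variety with a projective strict normal
crossings model satisfies \eqref{eq:trace} modulo $p$ over $K(d)$, for
all sufficiently divisible $d$. The last section lists some questions
which remain open.

\section{\label{sec:facts}Notation and general facts}

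We fix a uniformiser $t$ of $R$. The letter $d$ always denotes a positive
integer prime to $p$, and $\chi$ denotes the $\ell$-adic Euler
characteristic with compact support. Varieties and curves need not be
connected. If the Galois action on $H^{*}(X)$ is trivial, then
$\tau(X(d))=\chi(X)$ for every $d$.

We identify a proper $K$-variety with its rigid analytification. All
rigid spaces will be separated. If $X\to Z$ is a morphism and
$U\subseteq Z$ is an admissible open subset, then $X_{U}$ denotes the
inverse image of $U$. On the projective line with coordinate $w$ we set
\[
D=\{|w|\leq1\},\qquad D'=\{|w|\geq1\},\qquad S=D\cap D',
\]
where $D'$ includes the point $\infty$.

The rational volume is defined for any smooth quasi-compact rigid space
$V$. A weak N\'eron model of $V$ is a smooth separated formal $R$-scheme
$\mathfrak{V}$, topologically of finite type, whose generic fibre is an
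open subspace of $V$ containing $V(K)$. Such a model can be obtained from
any formal model of $V$ by an admissible blow-up followed by passage to
the smooth locus \cite{BS}. The integer $s(V)=\chi(\mathfrak{V}_{k})$ is
independent of $\mathfrak{V}$, and agrees with the earlier definition for
smooth proper varieties (\cite{LS}, 4.5, and \cite{EN}, 3). The definition
shows that $s$ is multiplicative in products, that $s(D)=s(D')=1$ and
$s(S)=0$, and that $s(V)=s(V')$ whenever $V'\subseteq V$ is a
quasi-compact open subspace containing $V(K)$. Moreover, if $V$ is the
union of two quasi-compact open subspaces $V_{1}$ and $V_{2}$, then
\begin{equation}\label{eq:add}
s(V)=s(V_{1})+s(V_{2})-s(V_{1}\cap V_{2}).
\end{equation}
To see this, start from a formal model in which $V_{1}$ and $V_{2}$ come
from open formal subschemes, and use the additivity of $\chi$.

The next lemma is due to Esnault and Nicaise. We recall its proof, which
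is valid in any characteristic.

\begin{lem}\label{lem:fixed}
Let $Q$ be a group of prime order $q\neq p$, acting on a smooth
projective $K$-variety $X$. Then $s(X)\equiv s(X^{Q})\pmod q$.
\end{lem}

\begin{proof}
By \cite{EN}, Propositions~4.5 and 4.6, there is a weak N\'eron model
$\mathcal{X}$ of $X$ to which the action extends, with every orbit
contained in an affine open subset, and $\mathcal{X}^{Q}$ is a weak
N\'eron model of $X^{Q}$. The group $Q$ acts freely on
$\mathcal{X}_{k}\setminus\mathcal{X}_{k}^{Q}$. Since $q\neq p$, the Euler
characteristic of this variety is divisible by $q$ (for instance by
\cite{DL}, Theorem~3.2).
\end{proof}

If $A$ is an abelian variety, its N\'eron model $\mathcal{A}$ is a weak
N\'eron model. Hence, if the identity component $\mathcal{A}_{k}^{0}$ is
unipotent, then $s(A)$ is the number of components of $\mathcal{A}_{k}$.

\begin{lem}\label{lem:abelian}
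Let $A$ be an abelian variety such that $A(K)$ has no non-zero torsion
point of order prime to $p$. Then $s(A)$ is a power of $p$.
\end{lem}

\begin{proof}
For $m$ prime to $p$ the scheme $\mathcal{A}[m]$ is \'etale over $R$
(\cite{BLR}, 7.3), so $\mathcal{A}(k)[m]=A(K)[m]=0$. It follows that
$\mathcal{A}_{k}^{0}$ is unipotent. As $\mathcal{A}^{0}(k)$ is
$m$-divisible, it also follows that the component group has no
$m$-torsion.
\end{proof}

We will use two further standard facts. First, let $G$ be a finite
\'etale $K$-group scheme. A $G$-torsor over a neighbourhood of a rational
point $z$ of a smooth curve is constant over a small closed disc around
$z$, that is, isomorphic to the product of the disc with the fibre at
$z$. This holds because the analytic local ring at $z$ is henselian.
Secondly, if a finite group acts on a projective variety and its order is
invertible in the coefficient ring, then the cohomology of the quotient
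is the invariant part of the cohomology.

Finally, we fix an elliptic curve $E$ over $K$ with good ordinary
reduction, together with a point $e\in E(K)$ of order $p$ whose reduction
is non-zero. In characteristic $p$ we may take any constant ordinary
curve. In characteristic zero we take the canonical lift of an ordinary
curve over $k$, whose $p$-torsion over $R$ is $\mu_{p}\times\ZZ/p$.

\section{\label{sec:families}Families of torsors over the line}

In this section $G$ is an \'etale $K$-group scheme of order $p$. We begin
by joining an arbitrary $G$-torsor to the trivial one.

\begin{lem}\label{lem:cover}
The group $H^{1}(K,G)$ is infinite. For every non-zero
$\gamma\in H^{1}(K,G)$ there is a smooth projective curve $B'$ with an
action of $G$, such that $B'/G=\PP^{1}$, the map $B'\to\PP^{1}$ is a
$G$-torsor near $0$ and $\infty$, and its fibres at these points have
classes $\gamma$ and $0$, respectively.
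\end{lem}

\begin{proof}
Suppose first that $K$ has characteristic $p$. Then $G$ is the kernel of
the endomorphism $y\mapsto y^{p}-\lambda y$ of $\mathbb{G}_{a}$, for some
$\lambda\in K^{\times}$, and
\[
H^{1}(K,G)=K/\{y^{p}-\lambda y\mid y\in K\}.
\]
If the valuation of $y^{p}-\lambda y$ is sufficiently negative, it is
divisible by $p$. Thus $kt^{-i}$ injects into $H^{1}(K,G)$ for large $i$
prime to $p$. If $a\in K^{\times}$ represents $\gamma$, we take for $B'$
the projective $y$-line, with $G$ acting by translations, and with the map
\[
x=\frac{y^{p}-\lambda y-a}{y^{p}-\lambda y}.
\]

Now suppose that $K$ has characteristic zero. There is a divisor $m$ of
$p-1$ such that $G$ becomes isomorphic to $\mu_{p}$ over $K'=K(m)$. By
Kummer theory, restriction identifies $H^{1}(K,G)$ with an eigenspace of
$\Gal(K'/K)$ on $K'^{\times}/K'^{\times p}$. Let $U^{i}$ be the $i$th
group of principal units of $K'$. Since $p>m$ and the normalised
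valuation of $p$ in $K'$ is at least $m$, we have
$(U^{1})^{p}\subseteq U^{m+1}$. Hence $U^{1}/U^{m+1}$ is a subquotient of
$K'^{\times}/K'^{\times p}$. The Galois group acts on
$U^{i}/U^{i+1}\cong k$ through the $i$th power of a faithful character
with values in $\mathbb{F}_{p}^{\times}$. Letting $i$ run from $1$ to
$m$, we see that every eigenspace is infinite.

As $m$ is prime to $p$, the class $\gamma$ is the corestriction of the
Kummer class of some $a\in K'^{\times}$. Let $\Omega\subset\PP^{1}_{K}$
be the complement of the images of the points $-a$ and $-1$. The function
$(x+a)/(x+1)$ is a unit on $\Omega\times_{K}K'$, with values $a$ at $0$
and $1$ at $\infty$. The corestriction of its Kummer class is a
$G$-torsor over $\Omega$ with the required fibres. We let $B'$ be the
normalisation of $\PP^{1}$ in this torsor, which is smooth because $K$ is
perfect.
\end{proof}

For the rest of the section, suppose that $G$ is a subgroup scheme of an
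abelian variety $A$, and that the image of $\gamma$ in $H^{1}(K,A)$ is
non-zero. Take $B'$ as in the lemma, with coordinate $x$ on $B'/G$.
Choose an integer $M\geq1$ such that $B'$ is a constant torsor over each
of the discs $|x|\leq|t|^{M}$ and $|x|\geq|t|^{-M}$. For a prime
$q\neq p$, let $B$ be the pull-back of $B'$ along the map
\[
\PP^{1}\longrightarrow\PP^{1},\qquad w\longmapsto x=t^{-M}w^{q}.
\]
This map and $B'\to\PP^{1}$ have disjoint branch loci, so $B$ is smooth.
By the choice of $M$ we have $B_{D'}\cong G\times D'$. Let $G$ act on $A$
by translations, and define
\[
Y:=(A\times B)/G\longrightarrow\PP^{1}.
\]
The diagonal action of $G$ is free, so $Y$ is smooth and projective.
Moreover,
\begin{equation}\label{eq:outer}
Y_{D'}\cong A\times D'.
\end{equation}

\begin{prop}\label{prop:Y}
For every $d$ we have $s(Y(d))\equiv s(A(d))\pmod q$. If $q\geq2M$, then
$s(Y)=s(A)$.
\end{prop}

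\begin{proof}
The fibre $C$ of $Y$ at $w=0$ is the $A$-torsor whose class is, up to
sign, the image of $\gamma$. This class has order $p$, so it remains
non-zero over any extension of degree prime to $p$. Thus $C$ has no
$K(d)$-point, and $s(C(d))=0$.

The group $Q=\mu_{q}(K)$ acts on $B$, and hence on $Y$, by multiplication
on $w$. Near $w=0$ and $w=\infty$ the variety $Y$ is the pull-back of
$(A\times B')/G$, so $Q$ acts trivially on these two fibres. It has no
other fixed points on $\PP^{1}$. Hence $Y^{Q}=C\sqcup A$, and the first
assertion follows from Lemma~\ref{lem:fixed}, applied over $K(d)$.

Suppose that $q\geq2M$. If $w\in K$ and $|w|<1$, then
$|x|\leq|t|^{q-M}\leq|t|^{M}$, so the fibre of $Y$ at $w$ is isomorphic
to $C$. Therefore $Y(K)\subseteq Y_{D'}$, and \eqref{eq:outer} gives
$s(Y)=s(A)$.
\end{proof}

\section{\label{sec:transforms}Wild logarithmic transforms}

The cohomology of $Y$ contains that of $A$. In order to obtain varieties
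with unramified cohomology, we will insert $Y_{D}$ into a fibration which
has $A$ as a fibre, but which is a quotient of a variety with good
reduction.

\begin{defn}\label{def:datum}
A \emph{transform datum} $(\Delta,A_{0},G_{0},W,z)$ consists of the
following.
\begin{enumerate}
\item A finite cyclic group $\Delta$, acting by group automorphisms on an
abelian variety $A_{0}$ with good reduction, and a $\Delta$-stable
subgroup $G_{0}\subset A_{0}(K)$ of order $p$ on which the reduction map
is injective.
\item A smooth, projective, geometrically connected curve $W$ with an
action of $\Delta$, and a rational point $z$ of $Z:=W/\Delta$ whose fibre
in $W$ is $\Spec L$, where $L/K$ is a Galois field extension with group
$\Delta$.
\end{enumerate}
We require that one of the following holds. Either $\Delta$ acts freely
on $W$ (the \emph{free case}), or $p$ is odd, $A_{0}$ and $W$ are
elliptic curves, and $\Delta=\{\pm1\}$ acts on both in the usual way (the
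\emph{Kummer case}).
\end{defn}

Fix such a datum. The group $\Gamma=G_{0}\rtimes\Delta$ acts on $A_{0}$,
with $G_{0}$ acting by translations. Consider the twisted forms
\[
A=(A_{0}\times\Spec L)/\Delta,\qquad
G=(G_{0}\times\Spec L)/\Delta\subset A.
\]

\begin{lem}\label{lem:nonzero}
The map $H^{1}(K,G)\to H^{1}(K,A)$ is non-zero.
\end{lem}

\begin{proof}
The kernel of the restriction map $H^{1}(K,G)\to H^{1}(L,G_{0})$ is the
finite group $H^{1}(\Delta,G_{0})$. By Lemma~\ref{lem:cover}, some class
has non-zero restriction. The isogeny $A_{0}\to A_{0}/G_{0}$ extends to a
finite \'etale map of abelian schemes, because $G_{0}$ injects into the
special fibre. Since the valuation ring of $L$ is strictly henselian, the
isogeny is surjective on $L$-points. Hence
$H^{1}(L,G_{0})\to H^{1}(L,A_{0})$ is injective, and the lemma follows.
\end{proof}

We may therefore apply Section~\ref{sec:families} to $G\subset A$. Fix
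$\gamma$, $B'$, $M$ and a prime $q\neq p$, and let $B$ and $Y$ be the
resulting varieties. Put $N=B\times\Spec L$. The group $G_{0}=G(L)$ acts
on $N$, and $\Delta$ acts on the second factor. Together these give an
action of $\Gamma$ by automorphisms over $\PP^{1}$, with
\begin{equation}\label{eq:N}
N/G_{0}=\PP^{1}\times\Spec L,\qquad(A_{0}\times N)/\Gamma=Y.
\end{equation}
For the second equality, identify $A_{0}\times N$ with
$(A\times B)\times\Spec L$. The quotient by $G_{0}$ is then
$Y\times\Spec L$, and $\Delta$ acts only on $\Spec L$. The trivialisation
of $B_{D'}$ gives a $\Gamma$-equivariant isomorphism
\begin{equation}\label{eq:NS}
N_{S}\cong G_{0}\times\Spec L\times S,
\end{equation}
where $G_{0}$ acts on the first factor by translations and $\Delta$ acts
diagonally on the first two factors.

In the same way $\Gamma$ acts on $G_{0}\times W$. Choose a disc around
$z$ over which $W\to Z$ is a constant torsor. For an integer $r\geq0$,
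choose pairwise disjoint closed discs $D_{1},\dots,D_{r}$ inside it, and
identify each of them with $D$. Let $S_{j}\subset D_{j}$ correspond to
$S$, and let $U\subseteq Z$ be the complement of the open discs
$D_{j}\setminus S_{j}$. Then $U,D_{1},\dots,D_{r}$ form an admissible
covering of $Z$ by quasi-compact open subsets, $U\cap D_{j}=S_{j}$, and
\[
(G_{0}\times W)_{S_{j}}\cong G_{0}\times\Spec L\times S.
\]
Comparing with \eqref{eq:NS}, we can glue $(G_{0}\times W)_{U}$ to a copy
of $N_{D}$ over each $D_{j}$. This gives a smooth rigid curve $W_{r}$,
finite over $Z$, with an action of $\Gamma$. By rigid GAGA for coherent
sheaves of algebras on $Z$ (see \cite{FvdP}, 4.10), both $W_{r}$ and the
action are algebraic, so $W_{r}$ is a smooth projective curve. After
division by $G_{0}$, the gluing just reattaches $\Spec L\times D_{j}$ to
$W_{U}$ by the original identification. Thus we have a
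$\Delta$-equivariant isomorphism
\begin{equation}\label{eq:W}
W_{r}/G_{0}\cong W.
\end{equation}

Let $V_{r}=(A_{0}\times W_{r})/G_{0}$. This is a smooth projective
variety with an action of $\Delta$ and an equivariant map to $W$. Over
$U$ it is equivariantly isomorphic to $V_{0}=A_{0}\times W$, and over
each $D_{j}$ the action of $\Delta$ is free. In the free case we put
$\widetilde{V}_{r}=V_{r}$. In the Kummer case, the fixed locus of
$\Delta$ on $V_{r}$ is identified with the $2$-torsion subscheme of
$A_{0}\times W$, and $\Delta$ acts by $-1$ on the tangent spaces there.
We then let $\widetilde{V}_{r}$ be the blow-up of $V_{r}$ in this locus,
so that the fixed locus of $\Delta$ on $\widetilde{V}_{r}$ is a smooth
divisor.

\begin{defn}
The $r$th \emph{wild logarithmic transform} attached to the above choices
is the variety
\[
X_{r}:=\widetilde{V}_{r}/\Delta\longrightarrow Z.
\]
\end{defn}

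In both cases $X_{r}$ is smooth and projective, of dimension
$\dim A_{0}+1$. From the construction and \eqref{eq:N} we have
\begin{equation}\label{eq:pieces}
(X_{r})_{U}\cong(X_{0})_{U},\qquad(X_{r})_{D_{j}}\cong Y_{D},\qquad
(X_{0})_{D_{j}}\cong A\times D.
\end{equation}

\begin{prop}\label{prop:cohomology}
The variety $X_{r}$ is geometrically connected and has a $K$-point. There
is a Galois equivariant isomorphism of graded vector spaces
\[
H^{*}(X_{r})\cong H^{*}(X_{0}).
\]
In the free case, with $\Delta$ of order $p$, the same holds with
coefficients in $\ZZ/m$, for any $m$ prime to $p$.
\end{prop}

\begin{proof}
Translations act trivially on the cohomology of $A_{0}$. The K\"unneth
formula and \eqref{eq:W} therefore give
\[
H^{*}(V_{r})=\bigl(H^{*}(A_{0})\otimes H^{*}(W_{r})\bigr)^{G_{0}}
=H^{*}(A_{0})\otimes H^{*}(W)=H^{*}(V_{0}),
\]
compatibly with the actions of $\Delta$ and of the Galois group. In the
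Kummer case, blowing up adds the same summand to $H^{2}$ on both sides,
since the centres are isomorphic finite \'etale $K$-schemes with trivial
action of $\Delta$. Taking $\Delta$-invariants, we obtain the
isomorphism. The argument applies to $\ZZ/m$ in the stated case, because
$\Gamma$ is then a $p$-group and the cohomology of $A_{0}$ is free over
$\ZZ/m$.

The isomorphism in degree $0$ shows that $X_{r}$ is geometrically
connected. The fibre of $X_{0}$ at $z$ is $A$, as is the fibre of $X_{r}$
at any rational point of $S_{1}$ when $r\geq1$. Hence
$X_{r}(K)\neq\emptyset$.
\end{proof}

\begin{prop}\label{prop:volume}
For every $d$ we have
\[
s(X_{r}(d))\equiv s(X_{0}(d))-r\,s(A(d))\pmod q.
\]
If $q\geq2M$, then $s(X_{r})=s(X_{0})-r\,s(A)$.
\end{prop}

\begin{proof}
Over each $S_{j}$, both $X_{r}$ and $X_{0}$ are isomorphic to
$A\times S$, which has rational volume zero. By \eqref{eq:add} and
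\eqref{eq:pieces},
\[
s(X_{r})-s(X_{0})=r\bigl(s(Y_{D})-s(A)\bigr).
\]
Similarly, \eqref{eq:add} and \eqref{eq:outer} give
$s(Y)=s(Y_{D})+s(A)$. These coverings and isomorphisms are preserved by
extension of the base field, so for every $d$ we have
\[
s(X_{r}(d))=s(X_{0}(d))+r\bigl(s(Y(d))-2s(A(d))\bigr).
\]
Both assertions now follow from Proposition~\ref{prop:Y}.
\end{proof}

\section{\label{sec:examples}Failure of the trace formula}

By Propositions~\ref{prop:cohomology} and \ref{prop:volume}, it remains
to find transform data for which $H^{*}(X_{0})$ is unramified and $s(A)$
is non-zero. If we want $s(A(d))$ to be non-zero for all $d$, the
extension $L/K$ has to be wild.

\subsection{\label{sub:wild}Automorphisms of order $p$}

Throughout this subsection, assume that $K$ has characteristic $p$ or
contains a primitive $p$th root of unity.

\begin{lem}\label{lem:W}
There exist an elliptic curve $W$ with good reduction, a subgroup
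$\Delta\subset W(K)$ of order $p$, and a rational point $z$ of $W/\Delta$
which does not lift to $W(K)$.
\end{lem}

\begin{proof}
We first find $W$ and $\Delta$ such that $\Delta$ lies in the kernel of
reduction. In characteristic zero, take $W=E$ and $\Delta=\mu_{p}(K)$. In
characteristic $p$, take an elliptic curve $E_{1}$ over $K$ with
non-constant $j$-invariant and good supersingular reduction. Then $E_{1}$
is ordinary, so the kernel of the Verschiebung $E_{1}^{(p)}\to E_{1}$ is
\'etale of order $p$. Its points are rational over $K(p-1)$, and they
reduce to zero because the special fibre is supersingular. The valued
fields $K(p-1)$ and $K$ are both isomorphic to $k((t))$, so we obtain
$W$ and $\Delta$ over $K$.

The isogeny $W\to W/\Delta$ extends to the smooth models, and its
reduction is purely inseparable of degree $p$. Hence any preimage of a
point in the kernel of reduction again lies in the kernel of reduction.
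In formal parameters the isogeny is given by a series $f\in R[[T]]$ with
$f(0)=0$ and $f'(0)\in tR$. Thus $f(tR)\subseteq t^{2}R$, and we can take
for $z$ the point with parameter $t$.
\end{proof}

Let $\Delta$ act on $W$ by translations. The fibre over $z$ is a
non-trivial torsor under a group of prime order, so it is the spectrum of
a cyclic extension $L/K$ of degree $p$. Define
\[
A_{0}=\{(a_{1},\dots,a_{p})\in E^{p}\mid a_{1}+\dots+a_{p}=0\}
\cong E^{p-1},
\]
let a generator of $\Delta$ act by a cyclic permutation of the
coordinates, and let $G_{0}$ be generated by $(e,\dots,e)$. Then
$(\Delta,A_{0},G_{0},W,z)$ is a transform datum in the free case, and
$X_{0}=(A_{0}\times W)/\Delta$.

\begin{lem}\label{lem:free}
For this datum, the Galois group acts trivially on the cohomology of
$X_{0}$ with coefficients in $\QQ_{\ell}$ or in $\ZZ/m$, for $m$ prime to
$p$. For every $d$, we have $s(X_{0}(d))=\tau(X_{0}(d))=0$, and $s(A(d))$
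is a power of $p$.
\end{lem}

\begin{proof}
With either kind of coefficients, the cohomology of $X_{0}$ is the
$\Delta$-invariant part of that of $A_{0}\times W$. The Galois action is
trivial because $A_{0}\times W$ has good reduction and $k$ is
algebraically closed. Since
$H^{*}(X_{0})=H^{*}(A_{0})^{\Delta}\otimes H^{*}(W)$ and $\chi(W)=0$, we
have $\tau(X_{0}(d))=\chi(X_{0})=0$.

For every prime $n\neq p$, the group $W(K)$ contains a point of order
$n$. Translation by this point induces an automorphism of $X_{0}$ of
order $n$, which has no fixed point since it has none on $W/\Delta$. By
Lemma~\ref{lem:fixed}, the integer $s(X_{0}(d))$ is divisible by every
such $n$, so it is zero.

Let $m$ be prime to $p$. All points of $A_{0}[m]$ are rational over $K$,
and $LK(d)/K(d)$ still has Galois group $\Delta$. Hence
\[
A(K(d))[m]\cong A_{0}[m]^{\Delta}
=\{(a,\dots,a)\mid pa=ma=0\}=0.
\]
The last assertion follows from Lemma~\ref{lem:abelian}.
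\end{proof}

\begin{thm}\label{thm:stable}
Suppose that $K$ has characteristic $p$, or contains a primitive $p$th
root of unity. Let $q\neq p$ be a prime. Then there exists a smooth,
projective, geometrically connected $K$-variety $X$ of dimension $p$,
with $X(K)\neq\emptyset$, such that:
\begin{enumerate}
\item $\Gal(K^{s}/K)$ acts trivially on $H^{*}(X)$, and on
$H^{*}(X\times_{K}K^{s},\ZZ/m)$ for every $m$ prime to $p$;
\item for every $d$ prime to $p$, we have $\tau(X(d))=0$ and
$s(X(d))\not\equiv0\pmod q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=X_{1}$ be the transform attached to the above datum and the prime
$q$. Everything except the assertion about $s(X(d))$ follows from
Proposition~\ref{prop:cohomology} and Lemma~\ref{lem:free}. By
Proposition~\ref{prop:volume} and Lemma~\ref{lem:free}, we have
$s(X(d))\equiv-s(A(d))\pmod q$, and $s(A(d))$ is a power of $p$.
\end{proof}

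\begin{cor}\label{cor:rational}
Suppose that $K$ has characteristic zero and contains a primitive $p$th
root of unity. Then there exists a smooth projective $K$-rational variety
$X'$, with trivial Galois action on $H^{*}(X')$, such that
$s(X'(d))\neq\tau(X'(d))$ for every $d$.
\end{cor}

\begin{proof}
Embed the variety $X$ of the theorem in some $\PP^{n}$ with codimension
$b\geq2$, and let $X'$ be the blow-up of $\PP^{n}$ along $X$. Its
cohomology is the sum of $H^{*}(\PP^{n})$ and $b-1$ copies of $H^{*}(X)$,
up to even shifts and Tate twists. The Galois action is therefore
trivial, and $\tau(X'(d))=n+1$. In characteristic zero the rational
volume extends to a ring homomorphism on the Grothendieck ring of
varieties (\cite{N1}, Theorem~5.4; see also \cite{EN}, 3). Hence
$s(X'(d))=n+1+(b-1)s(X(d))\neq n+1$.
\end{proof}

\begin{rem*}
One can also apply this blow-up to the genus one curve of \cite{N1},
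Proposition~7.7, embedded in $\PP^{3}$. In characteristic zero this
already gives a threefold contradicting the conjecture. However, its
cohomology is ramified, and it satisfies the trace formula after a
suitable tame extension.
\end{rem*}

\subsection{Surfaces}

We now allow $K$ to be arbitrary again. Since the conjecture holds for
curves, the dimension in the following theorem is the least possible.

\begin{thm}\label{thm:surfaces}
Over any $K$ there exist smooth, projective, geometrically connected
surfaces $X_{0},X_{1},X_{2},\dots$ with $K$-rational points, all with the
same Betti numbers and with trivial Galois action on $H^{*}(X_{r})$, such
that
\[
s(X_{r})=\tau(X_{r})-cr
\]
for an integer $c>0$ independent of $r$. If $p$ is odd, we can take
$\tau(X_{r})=24$ and $c=4$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:cohomology} and \ref{prop:volume}, applied with
a prime $q\geq2M$ different from $p$, it is enough to give a transform
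datum with $\dim A_{0}=1$, for which the Galois action on $H^{*}(X_{0})$
is trivial, $s(X_{0})=\tau(X_{0})$, and $c:=s(A)$ is positive.

If $p=2$, the assumption of Subsection~\ref{sub:wild} always holds, and
the datum constructed there has these properties by
Lemma~\ref{lem:free}.

Suppose that $p$ is odd. Take $A_{0}=W=E$ and $\Delta=\{\pm1\}$, and let
$G_{0}$ be generated by $e$. The curve $E$ has an equation
\[
y^{2}=u(u-1)(u-\lambda),\qquad\lambda,\,1-\lambda\in R^{\times},
\]
and $Z$ is the projective $u$-line. Let $z$ be the point $u=t$. All units
of $R$ are squares, so the fibre over $z$ is the spectrum of
$L=K(\sqrt{t})$. We thus have a transform datum in the Kummer case. The
curve $A$ is the ramified quadratic twist of $E$. It has Kodaira type
$\mathrm{I}_{0}^{*}$, so $s(A)=4$.

The surface $X_{0}$ is the Kummer surface of $E\times E$. Since $p$ is
odd, the Kummer construction can be performed over $R$, and yields a
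smooth projective model of $X_{0}$. Hence the Galois action on
$H^{*}(X_{0})$ is trivial, and $s(X_{0})=\tau(X_{0})=24$.
\end{proof}

\subsection{A congruence modulo $p$}

Theorem~\ref{thm:stable} rules out a general congruence between
$s(X(d))$ and $\tau(X(d))$ modulo any prime $q\neq p$, however divisible
$d$ may be. The prime $p$ behaves differently. The proof below combines a
formula of Nicaise and Sebag with a standard computation of logarithmic
Chern classes (compare \cite{Sm}, 5).

\begin{prop}\label{prop:modp}
Let $X$ be a smooth, projective, connected $K$-variety. Suppose that $X$
has a regular, flat, projective $R$-model $\mathcal{X}$ whose special
fibre $\sum_{i}N_{i}F_{i}$ has strict normal crossings. If $d$ is
divisible by every $N_{i}$ which is prime to $p$, then
\[
s(X(d))\equiv\chi(X)\pmod p.
\]
In particular, if $X$ is cohomologically tame, then
$s(X(d))\equiv\tau(X(d))\pmod p$ for all sufficiently divisible $d$.
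\end{prop}

\begin{proof}
Let $\partial F_{i}$ be the intersection of $F_{i}$ with the union of the
other components, and let $F_{i}^{\circ}=F_{i}\setminus\partial F_{i}$.
The computation of weak N\'eron models in \cite{NS}, 4, which places no
restriction on the multiplicities, gives
\[
s(X(d))=\sum_{N_{i}\mid d}N_{i}\,\chi(F_{i}^{\circ}).
\]
For the first assertion it is therefore enough to show that
$\chi(X)=\sum_{i}N_{i}\,\chi(F_{i}^{\circ})$.

Embed $\mathcal{X}$ in a projective space $\mathcal{P}$ over $R$, with
ideal sheaf $I$. In the Grothendieck group of vector bundles on
$\mathcal{X}$, put
\[
\omega=[\Omega^{1}_{\mathcal{P}/R}|_{\mathcal{X}}]-[I/I^{2}],\qquad
\theta=\omega+\sum_{j}\bigl(1-[\mathcal{O}(-F_{j})]\bigr).
\]
Then $\theta|_{X}=[\Omega^{1}_{X}]$. The regular immersion
$F_{i}\to\mathcal{P}$ factors through both $\mathcal{X}$ and
$\mathcal{P}_{k}$. Computing its conormal bundle in these two ways, we
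get
$\omega|_{F_{i}}=[\Omega^{1}_{F_{i}}]-1+[\mathcal{O}(-F_{i})|_{F_{i}}]$.
By the residue sequence,
\[
\theta|_{F_{i}}=[\Omega^{1}_{F_{i}}]
+\sum_{j\neq i}[\mathcal{O}_{F_{i}\cap F_{j}}]
=[\Omega^{1}_{F_{i}}(\log\partial F_{i})].
\]
Let $n=\dim X$. By the Gauss--Bonnet formula and its logarithmic version,
the degree of $(-1)^{n}c_{n}(\theta)$ is $\chi(X)$ on $X$, and
$\chi(F_{i}^{\circ})$ on $F_{i}$. Degrees are preserved by specialisation
(\cite{Fu}, 20.3), and the required identity follows.

If $X$ is cohomologically tame, then $\varphi^{d}$ is unipotent on
$H^{*}(X)$ for sufficiently divisible $d$, by the monodromy theorem. For
such $d$ we have $\tau(X(d))=\chi(X)$.
\end{proof}

\section{Further directions}

For odd $p$, the surfaces of Theorem~\ref{thm:surfaces} are built from a
tamely ramified elliptic curve $A$, and $s(A(d))=0$ for even $d$. To
obtain a failure over all tame extensions we needed a wildly ramified
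abelian variety, and the dimension of such a variety grows with $p$. This
leaves the following question.
\begin{quote}
Let $X$ be smooth, projective and cohomologically tame, and suppose that
$p$ is large compared with $\dim X$. Is $s(X(d))=\chi(X)$ for all
sufficiently divisible $d$?
\end{quote}

We do not know whether Proposition~\ref{prop:modp} can be proved without
a normal crossings model. It would also be interesting to decide whether
the trace formula holds for cohomologically tame K3 surfaces, or more
generally for cohomologically tame varieties with a tame point and
trivial canonical bundle. The transforms used here introduce multiple
fibres, and so do not preserve the triviality of the canonical bundle.

\begin{thebibliography}{99}

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem{BS} S.~Bosch and K.~Schl\"oter, \emph{N\'eron models in the
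setting of formal and rigid geometry}, Math. Ann. \textbf{301} (1995).

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of
reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem{DeLo} J.~Denef and F.~Loeser, \emph{Lefschetz numbers of
iterates of the monodromy and truncated arcs}, Topology \textbf{41}
(2002).

\bibitem{EN} H.~Esnault and J.~Nicaise, \emph{Finite group actions,
rational fixed points and weak N\'eron models}, Pure Appl. Math. Q.
\textbf{7} (2011); arXiv:1009.1281.

\bibitem{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic
geometry and its applications}, Birkh\"auser, 2004.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem{HN} L.~H.~Halle and J.~Nicaise, \emph{N\'eron models and base
change}, Lecture Notes in Math. 2156, Springer, 2016.

\bibitem{Ha} D.~Harbater, \emph{Galois coverings of the arithmetic line},
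in: Number theory (New York, 1984--1985), Lecture Notes in Math. 1240,
Springer, 1987.

\bibitem{HL} E.~Hrushovski and F.~Loeser, \emph{Monodromy and the
Lefschetz fixed point formula}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{48} (2015).

\bibitem{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in
characteristic $p$}, Math. Ann. \textbf{272} (1985).

\bibitem{Liu} Q.~Liu, \emph{Tout groupe fini est un groupe de Galois sur
$\QQ_{p}(T)$, d'apr\`es Harbater}, Contemp. Math. \textbf{186} (1995).

\bibitem{LS} F.~Loeser and J.~Sebag, \emph{Motivic integration on smooth
rigid varieties and invariants of degenerations}, Duke Math. J.
\textbf{119} (2003).

\bibitem{Mi} K.~Mitsui, \emph{Logarithmic transformations of rigid
analytic elliptic surfaces}, Math. Ann. \textbf{355} (2013).

\bibitem{N1} J.~Nicaise, \emph{A trace formula for varieties over a
discretely valued field}, J. Reine Angew. Math. \textbf{650} (2011);
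arXiv:0805.1323.

\bibitem{N2} J.~Nicaise, \emph{Geometric criteria for tame ramification},
Math. Z. \textbf{273} (2013); arXiv:0910.3812.

\bibitem{NS} J.~Nicaise and J.~Sebag, \emph{Motivic Serre invariants,
ramification, and the analytic Milnor fiber}, Invent. Math. \textbf{168}
(2007); arXiv:math/0703217.

\bibitem{NS2} J.~Nicaise and J.~Sebag, \emph{A note on motivic
integration in mixed characteristic}, arXiv:0912.4887.

\bibitem{Sm} A.~Smeets, \emph{Logarithmic good reduction, monodromy and
the rational volume}, Algebra Number Theory \textbf{11} (2017), 213--233.

\end{thebibliography}

\end{document}
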